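# Smoothing for infinite-dimensional HJB equations with arbitrary Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bismut–Elworthy gradient bound for a parabolic SPDE with additive noise also holds for the associated Hamilton–Jacobi–Bellman equation. The constant is sharp and does not depend on how the Hamiltonian depends on the gradient. We obtain $C^1$ mild solutions, a verification theorem and optimal feedbacks, without the structure condition and without an integrable smoothing estimate. In particular, we solve an open problem of Addona, Bandini and Masiero, and we treat Dirichlet boundary control of semilinear stochastic heat equations.

## 1. Introduction

Consider the controlled equation
$$dX=(AX+F(X)+Bu)\,dt+G\,dW. \tag{1}$$
Let $P_t$ be the transition semigroup for $u=0$, with formal generator $\mathcal L$. Optimal feedbacks are built from a differentiable solution of
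$$\partial_tv+\mathcal Lv+\psi(t,x,B^*Dv)=0,\qquad v(T)=\phi. \tag{2}$$

### Previous results

There are three general routes to such a solution.

1. **Integrable smoothing.** The fixed-point method [CDP, Go, Ce], [FGS, Ch. 4] assumes
$$\|B^*DP_tf\|_\infty\le c(t)\|f\|_\infty,\qquad \int_0^1c(t)\,dt<\infty. \tag{3}$$
For Hamiltonians that are only locally Lipschitz, [Go, Ce] also require Lipschitz terminal data. The partial smoothing theory [GM, BdF, BF] keeps (3), but for a restricted class of functions $f$.

2. **The structure condition** $\operatorname{Im}B\subset\operatorname{Im}G$. This allows the use of BSDEs [FT]. It covers quadratic Hamiltonians with continuous data [M1, ABM] and superquadratic Hamiltonians under further assumptions [DHB, MR]. Masiero [M2] removes the integrability in (3) when $B=G$ and both $\psi$ and $\phi$ are Lipschitz.

3. **Convexity.** Viscosity methods give differentiability under convexity or semiconcavity assumptions [dFSW, FFRR].

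For the heat equation with $G=(-A)^{-\alpha}$ and $B=(-A)^\theta$, one has $c(t)\asymp t^{-1/2-\alpha-\theta}$. So (3) excludes smooth noise and Dirichlet boundary control, for which $\theta>3/4$. Even when (3) holds, a basic case was unsolved. Addona, Bandini and Masiero [ABM, §6.3] state as open the well-posedness of (2) for $B=I$, quadratic control cost and merely continuous $\phi$.

### New results

We need none of these three assumptions.

* For Lipschitz $\phi$, equation (2) has a $C^1$ solution under a purely qualitative nondegeneracy condition on the noise. The semigroup $P_t$ need not be strong Feller.
* The solution obeys the gradient bound given by the *linear* Bismut–Elworthy formula. When this bound is finite, continuous data give $C^1$ solutions, however fast the bound blows up at $T$.
* The Hamiltonian need not be convex or coercive. For bounded $B$, its growth in the gradient is arbitrary.

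For diagonal Ornstein–Uhlenbeck operators our conditions are necessary and sufficient (Corollary 6). Corollary 7 solves the problem of [ABM]. Corollaries 8 and 9 treat reaction–diffusion equations and boundary control.

We assume throughout that the noise is additive and injective, that $e^{tA}$ is compact, and that $\psi$ is Lipschitz in $x$. Several of the works above also cover situations outside this scope.

### Method

The main construction is a coupling in which the difference of two solutions is asymptotically a *scalar martingale times a solution of the linearized equation*. Any control applied to both solutions preserves this form, so the Hamiltonian drops out of the estimate.

Reflection coupling is due to Lindvall and Rogers [LR]. It and its analytic counterpart are used for nonlinear equations in finite dimensions in [AC, PP, Co]. Wang [W] uses asymptotic reflection couplings for transition semigroups of SPDEs. We also use a max–min product formula in the spirit of [So], a short-time Gaussian approximation as in [DR], and a Dynkin formula of the kind proved in [FG].

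## 2. Setting and main theorems

Let $(E,|\cdot|)$ be a separable Banach space, continuously embedded in a separable Hilbert space $H$. Let $K$ be a separable Hilbert space of controls and $W$ a cylindrical Wiener process on $H$. Fix $T>0$ and constants $M,M_0\ge1$. The bounds below are required for times in $[0,T]$.

**(A1) Noise.** The semigroup $S_t=e^{tA}$ is strongly continuous on $H$ and on $E$, and compact on $E$ for $t>0$. The operator $G\in L(H)$ is injective, and $Z_t=\int_0^tS_{t-r}G\,dW_r$ has continuous paths in $E$. Put $|h|_G=|G^{-1}h|_H$, with $|h|_G=\infty$ if $h\notin GH$. We assume that $E\cap GH$ is dense in $E$ and that $|S_th|_G\le M_0|h|_G$.

**(A2) Drift.** The map $F:E\to E$ satisfies $F(x)-F(y)=V(x,y)(x-y)$, where $V:E^2\to L(E)$ is strongly Borel and of polynomial growth. For bounded Borel paths $x_\cdot,y_\cdot$, put $V_r=V(x_r,y_r)$ and define $U$ by
$$U(t,s)h=S_{t-s}h+\int_s^tS_{t-r}V_rU(r,s)h\,dr.$$
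We call every such $U$ a *linearized flow*. We assume $\|U(t,s)\|\le M$ for all of them.

**(A3) Control operator.** We are given $B_t\in L(K,E)$ for $t>0$, with $S_sB_t=B_{s+t}$. Formally $B_t=S_tB$. For some $\theta\in[0,1)$ and all linearized flows,
$$|U(t,s)B_\sigma u|\le M(t-s+\sigma)^{-\theta}|u|.$$
In particular, $\|B_\sigma\|\le M\sigma^{-\theta}$.

**(A4) Norm for terminal data.** The space $E_0$ is the completion of $E$ in a norm $|\cdot|_0\le M|\cdot|$. For some $\theta_0\in[0,\theta]$ and all linearized flows,
$$|U(t,s)h|_0\le M|h|_0,\qquad |U(t,s)B_\sigma u|_0\le M(t-s+\sigma)^{-\theta_0}|u|.$$
The choice $E_0=E$, $\theta_0=\theta$ is always allowed.

**(A5) Hamiltonian.** The function $\psi:[0,T]\times E\times K\to\mathbb R$ is Borel and $L$-Lipschitz in $x$. On each ball $|p|\le R$ it is bounded and Lipschitz in $p$, uniformly in $(t,x)$. With $\Psi(R)=\sup_{t,x,|p|\le R}|\psi|$, we assume
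$$\int_0^T\Psi(Cs^{-\theta_0})\,ds<\infty\quad\text{for all }C>0. \tag{4}$$

Condition (4) is automatic if $\theta_0=0$. It cannot be dropped in general, as shown after Corollary 8.

Call $v:[0,T)\times E\to\mathbb R$ *regular* if:

* $v$ is bounded, continuous and Fréchet differentiable in $x$, and $Dv:[0,T)\times E\to E^*$ is continuous;
* for each $T'<T$, $Dv$ and $B_\sigma^*Dv$ are bounded on $[0,T']\times E$, uniformly in $\sigma$;
* $D^Bv:=\lim_{\sigma\downarrow0}B_\sigma^*Dv$ exists, uniformly on compact sets.

A *solution* with datum $\phi\in C_b(E_0)$ is a regular $v$ such that
$$v(t)=P_{s-t}v(s)+\int_t^sP_{r-t}\big[\psi(r,\cdot,D^Bv(r,\cdot))\big]\,dr,\qquad t\le s<T, \tag{5}$$
and $v(t_j,x_j)\to\phi(x)$ whenever $t_j\to T$, $x_j\in E$ and $x_j\to x$ in $E_0$. Letting $s\uparrow T$ gives the usual mild formulation, with a possibly improper integral. A solution is *uniform* if $\|v(t)-P_{T-t}\phi\|_\infty\to0$ as $t\uparrow T$.

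Define
$$N_\tau(h)=\inf_a\sup_U\Big(\int_0^\tau a(s)^2|U(s,0)h|_G^2\,ds\Big)^{1/2},\qquad I_\tau(h)=\sup_U\int_0^\tau|U(s,0)h|\,ds.$$
Here $a\in L^2(0,\tau)$, $\int a=1$ and $0\cdot\infty=0$. The integral in $N_\tau$ is the quadratic variation of the classical Bismut–Elworthy weight $\int a\langle G^{-1}Uh,dW\rangle$. For non-Lipschitz data we assume:

**(S)** $\ \sup_{|h|\le1}N_\tau(h)<\infty$ for each $\tau\in(0,T]$.

No rate is required as $\tau\downarrow0$. Write $\operatorname{osc}\phi=\sup\phi-\inf\phi$.

**Theorem 1.** *Assume (A1)–(A5), and let $\phi\in C_b(E_0)$. Suppose that $\phi$ is Lipschitz on $E_0$ or that (S) holds. Then (2) has a solution satisfying*
$$|Dv(t,x)h|\le\frac{M_0\operatorname{osc}\phi}{\sqrt{2\pi}}\,N_{T-t}(h)+LM\,I_{T-t}(h). \tag{6}$$
*If $\phi$ is uniformly continuous, this solution is uniform, and it is the only uniform solution.*

For control problems, uniqueness holds for all continuous data. Let $\mathcal A\subset K$ be closed and nonempty. Let $\ell:[0,T]\times E\times\mathcal A\to\mathbb R$ be Borel, $L$-Lipschitz in $x$, continuous in $u$, and bounded when $u$ is bounded. Assume that
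$$\ell\ge c|u|^m-C\quad\text{with }c>0\text{ and }m(1-\theta_0)>1.$$
Put
$$\psi(t,x,p)=\inf_{u\in\mathcal A}\{\ell(t,x,u)+\langle p,u\rangle\},\qquad J(t,x,u)=\mathbb E\Big[\int_t^T\ell(r,X_r,u_r)\,dr+\phi(X_T)\Big].$$
Admissible controls are progressively measurable and $\mathcal A$-valued, with $\mathbb E\int_t^T|u_r|^m dr<\infty$. For unbounded controls the state is defined by truncation, as in Section 7.

**Theorem 2.** *Assume (A1)–(A4), and let $\phi\in C_b(E_0)$. Suppose that $\phi$ is Lipschitz on $E_0$ or that (S) holds. Then the value function $v=\inf_uJ$ is the only solution of (2). For every admissible $u$,*
$$J(t,x,u)=v(t,x)+\mathbb E\int_t^T\mathcal D(r,X_r,u_r)\,dr, \tag{7}$$
*where $\mathcal D(r,x,u)=\ell(r,x,u)+\langle D^Bv(r,x),u\rangle-\psi(r,x,D^Bv(r,x))\ge0$.*

*Suppose also that the infimum defining $\psi$ is attained by a Borel map $\gamma(t,x,p)$ that is continuous in $(x,p)$. Then the closed-loop equation with $u_r=\gamma(r,X_r,D^Bv(r,X_r))$ has a probabilistically weak solution, and this control is optimal.*

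## 3. The state equation and comparison

We repeatedly use variation of constants:
$$y_t=\int_s^tS_{t-r}(V_ry_r+g_r)\,dr\quad\Longrightarrow\quad y_t=\int_s^tU(t,r)g_r\,dr. \tag{8}$$

Let $z$ be a bounded Borel path. Since $F$ is Lipschitz on bounded sets, the equation $X_t=z_t+\int_s^tS_{t-r}F(X_r)\,dr$ has a unique local solution. Applying (8) to $X-z$ gives
$$|X_t-z_t|\le M\int_s^t|F(z_r)|\,dr. \tag{9}$$
So the solution is global. By Gronwall's lemma it depends continuously on $z$ in the supremum norm.

For a bounded progressively measurable $u$, the state $X^{s,x,u}$ corresponds to
$$z_t=S_{t-s}x+Z_t-S_{t-s}Z_s+\int_s^tB_{t-r}u_r\,dr.$$
By Fernique's theorem, $\sup_t|Z_t|$ has all moments. Two solutions with the same noise and control differ by $U(t,s)(x-y)$. Hence $P_t$ multiplies Lipschitz constants, for either norm, by at most $M$.

By compactness, $S_r$ and $B_r$ are norm continuous for $r>0$. Therefore
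$$\varpi(\sigma):=\int_0^{2T}\|B_{r+\sigma}-B_r\|\,dr\to0\qquad(\sigma\downarrow0).$$
Replace $B_{t-r}$ by $B_{t-r+\sigma}$, use (8), and let $\sigma\downarrow0$. This gives
$$|X^{s,x,u}_t-X^{s,x,u'}_t|\le M\int_s^t(t-r)^{-\theta}|u_r-u'_r|\,dr, \tag{10}$$
and the same bound with $|\cdot|_0$ and $\theta_0$.

The same approximation and the Arzelà–Ascoli theorem show that the paths $\int_s^\cdot B_{\cdot-r}u_r\,dr$ with $|u|\le\Lambda$ form a relatively compact set. Thus, for a fixed initial law, **the laws of the states with $|u|\le\Lambda$ are tight in $C([s,T];E)$.**

Given a bounded Borel map $\gamma(r,x)$ and a partition of $[t,s]$, the *sampled feedback* is $u_r=\gamma(r,X_{[r]})$, where $[r]$ is the last partition point not exceeding $r$. It is constructed recursively. For bounded continuous $g$, tightness gives
$$\mathbb E\int_t^s\Big(1\wedge|X_r-X_{[r]}|+|g(r,X_r)-g(r,X_{[r]})|\Big)dr\to0 \tag{11}$$
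as the mesh tends to zero.

**Lemma 3.** *Let $v$ be regular and satisfy (5). Let $u$ be bounded, $X=X^{t,x,u}$ and $p_r=D^Bv(r,X_r)$. For $t\le s<T$,*
$$v(t,x)=\mathbb E\Big[v(s,X_s)+\int_t^s\big(\psi(r,X_r,p_r)-\langle p_r,u_r\rangle\big)dr\Big]. \tag{12}$$

*Proof.* First replace $B_{\cdot}$ by $B_{\cdot+\sigma}$ in the state equation. Take a uniform partition $(t_k)$ of $[t,s]$ with mesh $\varepsilon$. On $(t_k,t_{k+1}]$, let $\bar X$ be the uncontrolled solution started from $X_{t_k}$. With $f=\psi(\cdot,\cdot,D^Bv)$, (5) and the Markov property give
$$v(t,x)=\mathbb E\Big[v(s,X_s)+\int_t^sf(r,\bar X_r)\,dr-\sum_k\big(v(t_{k+1},X_{t_{k+1}})-v(t_{k+1},\bar X_{t_{k+1}})\big)\Big].$$
By (8), $X_r-\bar X_r=\int_{t_k}^rU(r,r')B_\sigma u_{r'}\,dr'$. This is bounded by a deterministic $C\varepsilon$. Along each sample path it equals $B_\sigma\int_{t_k}^ru_{r'}dr'+o(\varepsilon)$, uniformly in $k$.

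Since $Dv$ is bounded and continuous, the sum converges boundedly to $\int_t^s\langle B_\sigma^*Dv(r,X_r),u_r\rangle dr$. Now let $\sigma\downarrow0$. The states converge uniformly, and $B_\sigma^*Dv\to D^Bv$ boundedly and uniformly on compact sets. ∎

**Lemma 4.** *Let $v^1,v^2$ be regular and satisfy (5), and put $w=v^1-v^2$. Let $t\le s<T$. Let $\Lambda$ be a Lipschitz constant of $\psi$ in $p$ on a ball containing the values of $D^Bv^1$ and $D^Bv^2$ on $[t,s]\times E$. Then*
$$w(t,x)\le\sup_{|u|\le\Lambda}\mathbb E\,w(s,X_s^{t,x,u}).$$

*Proof.* Put $q=D^Bw$. Use the sampled feedback for $\gamma=\Lambda q/|q|$, with $\gamma=0$ where $q=0$. Subtracting the two identities (12) gives
$$w(t,x)\le\mathbb Ew(s,X_s)+2\Lambda\,\mathbb E\int_t^s|q(r,X_r)-q(r,X_{[r]})|\,dr.$$
Apply (11). ∎

Letting $s\uparrow T$ shows that there is at most one uniform solution with a given datum.

## 4. Construction of $C^1$ solutions

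Write $[\phi](h)=\sup_x|\phi(x+h)-\phi(x)|$.

**Proposition 5.** *Suppose in addition that $\psi$ is bounded and $\Lambda$-Lipschitz in $p$. Let $\phi$ be bounded and Lipschitz on $E$. There is exactly one regular $v$ with*
$$v(t)=P_{T-t}\phi+\int_t^TP_{r-t}\big[\psi(r,\cdot,D^Bv(r,\cdot))\big]dr. \tag{13}$$
*It satisfies (6) and*
$$|v(t,x+h)-v(t,x)|\le\sup_U[\phi](U(T,t)h)+LM\,I_{T-t}(h). \tag{14}$$
*The solutions for two data $\phi^1,\phi^2$ satisfy*
$$v^1(t,x)-v^2(t,x)\le\sup_{|u|\le\Lambda}\mathbb E(\phi^1-\phi^2)(X_T^{t,x,u}). \tag{15}$$

Inequality (15) follows from Lemma 4: switch the control off after time $s$ and use $\|v^i(s)-P_{T-s}\phi^i\|_\infty\le C(T-s)$. This proves uniqueness. It also shows that solving on a subinterval $[t,s]$ with datum $v(s)$ reproduces $v$.

We now prove existence and (14). Estimate (6) is proved in Section 5.

Let $n$ be a power of $2$, and put $\varepsilon=T/n$ and $t_k=k\varepsilon$. Set $v_n=w_n=\phi$. For $k<n$, define $w_k=P_\varepsilon v_{k+1}$ and
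$$v_k(x)=\inf_{q\in K}\sup_{|b|\le\Lambda}\Big\{w_k(x+\varepsilon B_\varepsilon b)-\varepsilon\langle b,q\rangle+\int_{t_k}^{t_{k+1}}\psi(r,x,q)\,dr\Big\}. \tag{16}$$
By induction these functions are bounded and Lipschitz. Constants below do not depend on $n$.

**Step 1: a two-point inequality.** Fix $k<n$, $x,y\in E$ and $\zeta>0$. Let $W,W'$ be cylindrical Wiener processes for the same filtration. Start $X,Y$ from $x,y$ at time $t_k$. Between grid times they solve the uncontrolled equation, driven by $W$ and $W'$ respectively.

At each $t_i$ with $k<i<n$, both processes jump by the *same* vector $\varepsilon B_\varepsilon b_i$. Here $b_i$ is the first element of a fixed dense sequence in $\{|b|\le\Lambda\}$ that maximizes
$$w_i(X_{t_i-}+\varepsilon B_\varepsilon b)-w_i(Y_{t_i-}+\varepsilon B_\varepsilon b)$$
up to an error $\zeta/n$. The construction is recursive, so the coupling of $W$ and $W'$ on $[t_i,t_{i+1}]$ may depend on the past of $(X,Y)$.

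By (16),
$$v_i(X_{t_i-})-v_i(Y_{t_i-})\le w_i(X_{t_i})-w_i(Y_{t_i})+L\varepsilon|X_{t_i}-Y_{t_i}|+\zeta/n.$$
Combining this with $w_{i-1}=P_\varepsilon v_i$ gives
$$w_k(x)-w_k(y)\le\mathbb E\Big[\phi(X_T)-\phi(Y_T)+L\varepsilon\sum_{k<i<n}|X_{t_i}-Y_{t_i}|\Big]+\zeta. \tag{17}$$

The jumps contribute $\sum_{t_i\le t}\varepsilon B_{t-t_i+\varepsilon}b_i$ to the path $z$ in (9). This sum has norm at most $M\Lambda T^{1-\theta}/(1-\theta)$. Hence
$$\Xi:=\sup_t\|V(X_t,Y_t)\|\quad\text{satisfies}\quad\mathbb E\,\Xi^2\le C_R\quad\text{for }|x|,|y|\le R,$$
whatever the coupling.

**Step 2: first differences.** Take $W'=W$ and $h=x-y$. Then $X_t-Y_t=U(t,t_k)h$. For $s\in[t_{i-1},t_i]$ we have $|U(t_i,t_k)h|\le M|U(s,t_k)h|$. So (17) gives (14) for $w_k$, with $t=t_k$. In particular,
$$\operatorname{Lip}w_k\le C,\qquad |w_k(x+B_\sigma u)-w_k(x)|\le C(T-t_k)^{-\theta}|u|. \tag{18}$$
It follows that $\operatorname{Lip}v_k\le C$. Taking $q=0$ in (16) for an upper bound and $b=0$ for a lower bound gives
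$$\|v_k-w_k\|_\infty\le C\varepsilon(T-t_k)^{-\theta}. \tag{19}$$

Put $|h|_*=\int_0^T|S_rh|\,dr$. By (8), $|U(t,s)h|\le|S_{t-s}h|+M\Xi|h|_*$. Also $|S_\tau h|\le C|h|_*/\tau$. Thus (17) gives, for $T'<T$,
$$|w_k(x)-w_k(y)|\le C_{R,T'}|x-y|_*\qquad(|x|,|y|\le R,\ t_k\le T'). \tag{20}$$

**Step 3: second differences.** For $k<l\le n$,
$$w_k=P_{t_l-t_k}v_l+\sum_{k<i<l}P_{t_i-t_k}(v_i-w_i). \tag{21}$$
Let $t_k\le T'$ and $0<\tau\le(T-T')/2$. Choose $l$ with $t_{l-1}<t_k+\tau\le t_l$, and put $g=P_{t_l-t_k-\tau}v_l$. The sum in (21) has fewer than $\tau/\varepsilon$ terms. Hence
$$\operatorname{Lip}g\le C,\qquad\|w_k-P_\tau g\|_\infty\le C\tau.$$
Let $O_\tau g(x)=\mathbb Eg(S_\tau x+Z_\tau)$. By (9), $|P_\tau g-O_\tau g|\le C\tau$ on bounded sets.

Fix $h\in E\cap GH$. Since
$$S_\tau h=\int_0^\tau S_{\tau-r}G\,(\tau^{-1}G^{-1}S_rh)\,dr,$$
the Cameron–Martin norm of $S_\tau h$ for the law of $Z_\tau$ is at most $M_0|h|_G\tau^{-1/2}$. Therefore, for bounded Borel $f$ and $\lambda>0$,
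$$|O_\tau f(x+\lambda h)-O_\tau f(x)|\le C\lambda\tau^{-1/2}\|f\|_\infty.$$
Apply this to $f=g(\cdot+\lambda S_\tau h)-g$, for which $\|f\|_\infty\le C\lambda$. Choosing $\tau=\lambda^{4/3}$, we obtain
$$|w_k(x+2\lambda h)-2w_k(x+\lambda h)+w_k(x)|\le C(\lambda^2\tau^{-1/2}+\tau)\le C_{R,T',h}\,\lambda^{4/3} \tag{22}$$
for $|x|\le R$ and small $\lambda$.

**Step 4: convergence of the functions and their gradients.** By (19) and (21),
$$\|w_k-P_{t_l-t_k}w_l\|_\infty\le C(t_l-t_k)^{1-\theta}.$$
Together with (18), this shows that the piecewise linear interpolations of $(w_k)$ in time are uniformly bounded and equicontinuous at each point of $[0,T]\times E$. A subsequence converges to a function $v$, uniformly on compact sets. The functions $v(t)$ inherit (14), (18), (20) and (22).

Let $w$ be $w_k$ or $v(t)$, and put $d_\lambda=(w(\cdot+\lambda h)-w)/\lambda$. By (22), $|d_{2\lambda}-d_\lambda|\le C\lambda^{1/3}$ on bounded sets. So $d_{2^{-j}\lambda}$ converges uniformly on bounded sets. On each line parallel to $h$, its limit is the distributional derivative of $w$. Hence $\partial_hw$ exists, is continuous, and satisfies
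$$|d_\lambda-\partial_hw|\le C\lambda^{1/3}.$$
The uniform Lipschitz bound and the density of $E\cap GH$ extend the convergence of difference quotients to every $h\in E$, uniformly over these $w$ and over bounded sets. Continuous directional derivatives are linear in the direction, so $w$ is Gâteaux differentiable. Moreover, for $t<T$ and every $h\in E$,
$$Dw_k(x_n)h\to Dv(t,x)h\quad\text{whenever }(t_k,x_n)\to(t,x), \tag{23}$$
and $(t,x)\mapsto Dv(t,x)h$ is continuous.

Let $\mathcal C$ be the union of the unit ball of $E$ and $\{B_\sigma u:|u|\le1,\ 0<\sigma\le T\}$. For $s>0$, the set $S_s\mathcal C$ is relatively compact in $E$. Also
$$\sup_{h\in\mathcal C}|S_sh-h|_*\le\varpi(s)+\int_0^T\|S_{r+s}-S_r\|\,dr\to0\qquad(s\downarrow0).$$
So $\mathcal C$ is totally bounded for $|\cdot|_*$. By (20), both the convergence (23) and the continuity of $Dv\,h$ are uniform in $h\in\mathcal C$. In particular, $Dv$ is norm continuous, and hence is a Fréchet derivative.

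Finally, (20) gives
$$|(B_\sigma-B_{\sigma'})^*Dv|\le C_{R,T'}(\varpi(\sigma)+\varpi(\sigma'))$$
for $t\le T'$ and $|x|\le R$. Thus $v$ is regular, and $B_\varepsilon^*Dw_k(x_n)\to D^Bv(t,x)$ in the situation of (23).

**Step 5: the equation.** In that situation put $p=D^Bv(t,x)$. Since $\|\varepsilon B_\varepsilon\|\to0$, Step 4 gives
$$w_k(x_n+\varepsilon B_\varepsilon b)=w_k(x_n)+\varepsilon\langle p,b\rangle+o(\varepsilon),$$
uniformly in $|b|\le\Lambda$. Consequently,
$$\begin{aligned}(v_k-w_k)(x_n)&=\inf_q\Big\{\varepsilon\Lambda|p-q|+\int_{t_k}^{t_{k+1}}\psi(r,x_n,q)\,dr\Big\}+o(\varepsilon)\\&=\int_{t_k}^{t_{k+1}}\psi(r,x_n,p)\,dr+o(\varepsilon).\end{aligned}$$
By compactness, along any continuous path $y$ we have
$$(v_i-w_i)(y_{t_i})=\int_{t_i}^{t_{i+1}}\psi(r,y_r,D^Bv(r,y_r))\,dr+o(\varepsilon),$$
uniformly for $t_i\le T'$.

Write (21) with $l=n$ as an expectation along the uncontrolled process. By (19), the terms with $t_i>T'$ contribute at most $C(T-T')^{1-\theta}$. Dominated convergence proves (13) when $t/T$ is dyadic. Both sides are continuous in $t$, so (13) holds for all $t$.

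## 5. Reflection along the linearized flow

We prove (6) for the function just constructed. By uniqueness on subintervals, it suffices to take $t=0$.

Fix $x,y\in E$, $h=x-y$ and $\delta>0$. We may assume $N_T(h)<\infty$. Choose $a\in L^2(0,T)$ with $\int a=1$ and
$$N^2:=\sup_U\int_0^Ta(s)^2|U(s,0)h|_G^2\,ds<\infty.$$
We construct a coupling for (17) with $k=0$. Let $U$ be the linearized flow along $(X,Y)$, and put
$$\eta_s=U(s,0)h,\qquad\mu_s=\frac1{|\eta_s|_G^2+\delta^2},\qquad c_0=0,\qquad c_i=\int_{t_{i-1}}^{t_i}\mu_s\,ds.$$
These are adapted, and $c_i$ is known at time $t_i$. Measurability follows because $|\cdot|_G$ is lower semicontinuous.

**The direction of reflection.** If $c_i>0$, define for $t\in[t_i,t_{i+1}]$
$$\xi_t=\frac1{c_i}\int_{t_{i-1}}^{t_i}\mu_sS_{t-s}\eta_s\,ds,\qquad\kappa_t=(G^{-1}\xi_t,\delta)\in H\oplus\mathbb R.$$
Both are known at time $t_i$. For $t_i\le s\le t\le t_{i+1}$,
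$$S_{t-s}\xi_s=\xi_t,\qquad|\xi_t|\le C|h|,\qquad|\xi_t-\eta_t|\le C\varepsilon\Xi|h|,\qquad\delta^2\le|\kappa_t|^2\le\frac{M_0^2\varepsilon}{c_i}. \tag{24}$$
The third bound follows from the equation for $\eta$. The last follows from (A1) and Jensen's inequality.

**The coupling.** Adjoin an independent real Brownian motion to $W$, obtaining a cylindrical Wiener process $\widetilde W$ on $H\oplus\mathbb R$. Set $\rho_0=1$. On intervals with $c_i>0$, and until $\rho$ first hits zero, put
$$d\rho_t=\frac{2\langle\kappa_t,d\widetilde W_t\rangle}{|\kappa_t|^2},\qquad d\widetilde W'_t=d\widetilde W_t-\kappa_t\,d\rho_t.$$
At all other times put $d\rho=0$ and $d\widetilde W'=d\widetilde W$.

The map from $d\widetilde W$ to $d\widetilde W'$ is predictable and orthogonal. By Lévy's theorem, $\widetilde W'$ is a cylindrical Wiener process. Let $W'$ be its $H$-component. This defines the coupling one interval at a time. The process $\rho$ is a nonnegative martingale with $d\langle\rho\rangle_t\le4\delta^{-2}dt$.

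**The difference $X-Y$ is almost $\rho\eta$.** On $[t_i,t_{i+1}]$, the first identity in (24) gives
$$\chi_t:=\int_{t_i}^tS_{t-s}G\,d(W-W')_s=(\rho_t-\rho_{t_i})\xi_t.$$
The common jumps cancel in $X-Y$. Hence, by (8),
$$X_t-Y_t=U(t,t_i)(X_{t_i}-Y_{t_i})+\chi_t+\int_{t_i}^tU(t,s)V_s\chi_s\,ds.$$
Put $e_i=X_{t_i}-Y_{t_i}-\rho_{t_i}\eta_{t_i}$. Then $e_0=0$ and
$$e_{i+1}=U(t_{i+1},t_i)e_i+(\rho_{t_{i+1}}-\rho_{t_i})(\xi_{t_{i+1}}-\eta_{t_{i+1}})+\int_{t_i}^{t_{i+1}}U(t_{i+1},s)V_s\chi_s\,ds.$$
Here $\xi$ is the function defined on $[t_i,t_{i+1}]$, and the last two terms are absent if $c_i=0$.

Iterate this identity, using the evolution property of $U$ and (24). The Cauchy–Schwarz and Doob inequalities give
$$\mathbb E\max_i|e_i|\le C\varepsilon\sum_i\mathbb E\Big[\Xi\sup_{[t_i,t_{i+1}]}|\rho-\rho_{t_i}|\Big]\le\frac{C\sqrt\varepsilon}{\delta}. \tag{25}$$
The constant may depend on $x,y,\Lambda$, but not on $\varepsilon$.

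**The probability that $\rho$ survives.** By Cauchy–Schwarz,
$$1=\Big(\int_0^Ta\,ds\Big)^2\le(N^2+\delta^2\|a\|_2^2)\int_0^T\mu_s\,ds.$$
On $\{\rho_T>0\}$, the last bound in (24) therefore gives
$$\langle\rho\rangle_T\ge\frac4{M_0^2}\sum_{i=1}^{n-1}c_i\ge\frac4{M_0^2}\Big(\frac1{N^2+\delta^2\|a\|_2^2}-\frac\varepsilon{\delta^2}\Big)=:\tau_*.$$
The number $\tau_*$ is deterministic, and positive for small $\varepsilon$. By the Dambis–Dubins–Schwarz theorem, survival requires a Brownian motion started at $1$ to avoid zero up to time $\tau_*$. Thus
$$\mathbb P(\rho_T>0)\le\sqrt{2/(\pi\tau_*)}.$$

**Conclusion.** We have
$$\phi(X_T)-\phi(Y_T)\le\operatorname{osc}\phi\,\mathbf 1_{\{\rho_T>0\}}+\operatorname{Lip}(\phi)|e_n|.$$
Since $\rho$ is a nonnegative martingale of mean one,
$$\mathbb E\sum_{0<i<n}\varepsilon\rho_{t_i}|\eta_{t_i}|=\mathbb E\Big[\rho_T\sum_{0<i<n}\varepsilon|\eta_{t_i}|\Big]\le MI_T(h).$$
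Insert these bounds and (25) into (17), with $\zeta=\varepsilon$. Let $\varepsilon\to0$, then let $\delta\to0$, and minimize over $a$. We obtain
$$v(0,x)-v(0,y)\le\frac{M_0\operatorname{osc}\phi}{\sqrt{2\pi}}N_T(h)+LMI_T(h).$$
By homogeneity in $h$, this is equivalent to (6). Proposition 5 is proved. ∎

## 6. Proof of Theorem 1

Let $\pi_j$ be the projection of $K$ onto the ball of radius $j$, and put $\psi_j(t,x,p)=\psi(t,x,\pi_jp)$. For $g$ bounded and Lipschitz on $E_0$, let $v_j[g]$ be the function given by Proposition 5 for $(\psi_j,g)$.

By (14), (A3) and (A4), $|D^Bv_j[g](t)|\le C_g(T-t)^{-\theta_0}$ for all $j$. Hence
$$\|v_j[g](t)-P_{T-t}g\|_\infty\le\omega_g(T-t):=\int_0^{T-t}\Psi(C_gs^{-\theta_0})\,ds.$$

Define on $E_0$
$$\phi_j(x)=\inf_y\{\phi(y)+j|x-y|_0\},\qquad\phi^j(x)=\sup_y\{\phi(y)-j|x-y|_0\}.$$
Then $\phi_j\uparrow\phi$, $\phi^j\downarrow\phi$ and $\operatorname{osc}\phi_j\le\operatorname{osc}\phi$. In this section write $v_j=v_j[\phi_j]$. By (15), for $j\ge i$,
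$$P_{T-t}\phi_i-\omega_{\phi_i}(T-t)\le v_j(t)\le P_{T-t}\phi^i+\omega_{\phi^i}(T-t). \tag{26}$$
In particular, the $v_j$ are uniformly bounded.

**Uniform gradient bounds.** Fix $T'<T$ and put $s=(T+T')/2$. The Lipschitz constants of $v_j(s)$ are bounded uniformly in $j$. This follows from (14) if $\phi$ is Lipschitz, and from (6) under (S). Applying (14) with horizon $s$ gives an integer $R$ such that
$$|Dv_j|,\ |B_\sigma^*Dv_j|\le R\quad\text{on }[0,T']\times E$$
for all $j$ and $\sigma$. Thus, for $j\ge R$, the function $v_j$ solves the problem with horizon $T'$, datum $v_j(T')$ and the *fixed* Hamiltonian $\psi_R$.

**The limit.** Along a subsequence, $v_j(T')$ converges uniformly on compact sets to a bounded Lipschitz function $g$. Let $v$ be the solution from Proposition 5 with horizon $T'$ and data $(\psi_R,g)$. By (15) and tightness, $v_j\to v$ pointwise on $[0,T']\times E$.

The bounds on differences pass to the limit. So $v$ satisfies (6) and $|D^Bv|\le R$, and hence satisfies (5) with Hamiltonian $\psi$. A diagonal argument with $T'\uparrow T$ gives a regular $v$ on $[0,T)\times E$ satisfying (5), (6) and (26) for every $i$.

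**The terminal condition.** Let $g$ be bounded and Lipschitz on $E_0$. The functions $P_\tau g$ are uniformly Lipschitz for $|\cdot|_0$, and they converge to $g$ on the dense subspace $E$ as $\tau\downarrow0$. Therefore, if $t_j\to T$ and $x_j\to x$ in $E_0$, (26) gives
$$\phi_i(x)\le\liminf_j v(t_j,x_j)\le\limsup_j v(t_j,x_j)\le\phi^i(x).$$
Let $i\to\infty$.

If $\phi$ is uniformly continuous, then $\|\phi^i-\phi_i\|_\infty\to0$, and (26) shows that $v$ is uniform. Uniqueness was proved after Lemma 4. ∎

## 7. Proof of Theorem 2

Coercivity gives $\Psi(R)\le C(1+R^{m/(m-1)})$, so (4) holds. It also shows that near-minimizers in the definition of $\psi$ are bounded when $p$ is bounded. The infimum can be taken over a countable dense subset of $\mathcal A$. Thus (A5) holds, and Theorem 1 provides a solution.

Let $v$ be *any* solution. We show that it equals the value function.

**Identity (7).** For an admissible $u$, replace $u$ by a fixed element of $\mathcal A$ wherever $|u|>n$. By (10) and Hölder's inequality, the resulting states converge in
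$$L^m(\Omega;C([t,T];E_0))\cap L^1(\Omega\times[t,T];E).$$
Their limit defines $X$. When $E_0=E$, it is the usual mild solution.

Passing to the limit in (12) gives, for almost every $s<T$,
$$\mathbb E\Big[v(s,X_s)+\int_t^s\ell(r,X_r,u_r)\,dr\Big]=v(t,x)+\mathbb E\int_t^s\mathcal D(r,X_r,u_r)\,dr. \tag{27}$$
Let $s\uparrow T$ along such times. The terminal condition and monotone convergence give (7). In particular, $v\le\inf_uJ$.

**Nearly optimal controls.** Fix $\delta>0$. Let $\gamma_\delta(r,x)$ be the first element $u$ of a dense sequence in $\mathcal A$ for which $\mathcal D(r,x,u)<\delta$. This Borel map is bounded on each $[0,T']\times E$.

For $r\le T'$ and bounded $u$,
$$|\mathcal D(r,x,u)-\mathcal D(r,y,u)|\le C\big(1\wedge|x-y|+|D^Bv(r,x)-D^Bv(r,y)|\big).$$
Choose $t=s_0<s_1<\cdots\uparrow T$. Successively on each $[s_{j-1},s_j]$, use a sampled feedback for $\gamma_\delta$. By (11), the mesh can be chosen so that
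$$\mathbb E\int_{s_{j-1}}^{s_j}\mathcal D(r,X_r,u_r)\,dr\le\delta(s_j-s_{j-1})+2^{-j}\delta.$$
The control is bounded on each $[t,s_j]$, so (27) holds at $s_j$ by Lemma 3. Coercivity then gives $\mathbb E\int_t^T|u_r|^mdr<\infty$. Thus $u$ is admissible, and (7) yields $J\le v+(T+1)\delta$. Hence $v=\inf_uJ$, which also proves uniqueness.

**The closed loop.** The map $\bar\gamma(r,x)=\gamma(r,x,D^Bv(r,x))$ is continuous in $x$ and bounded on each $[0,T']\times E$. Use its sampled feedbacks, with mesh tending to zero. The states are tight in $C([t,T);E)$, jointly with $Z$ and the coordinates of $W$.

By Skorokhod's theorem, a subsequence has an almost surely convergent realization. Dominated convergence in the pathwise integral equation shows that the limit solves the closed-loop equation. Independence of future Wiener increments from the past of $(X,W)$ passes to the limit.

Along this solution $\mathcal D=0$. As above, (27) gives admissibility, and (7) gives optimality. ∎

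The proof that any solution equals the value function does not use the nondegeneracy of $G$.

## 8. Applications

### 8.1. A sharp result for Ornstein–Uhlenbeck operators

Let $E=E_0=H=K$, $F=0$ and $B=I$. Suppose that $Ae_k=-\lambda_ke_k$ and $Ge_k=g_ke_k$ in an orthonormal basis, with $0<\lambda_k\to\infty$, and that $Z$ is continuous. Here $\theta_0=0$, so (A5) imposes no growth condition.

**Corollary 6.**

*(a) Equation (2) has a solution for every $\psi$ satisfying (A5) and every bounded Lipschitz $\phi$ if and only if $G$ is injective.*

*(b) It has a solution for every such $\psi$ and every $\phi\in C_b(H)$ if and only if $P_t$ is strong Feller for all $t>0$.*

*Proof.* (a) Sufficiency is Theorem 1. Conversely, suppose $g_k=0$. Take $\ell=|u|^2/2$ and $\phi(x)=-\min(|x_k|,1)$. Any solution equals the value function. For small $\tau=T-t$ and small $|x_k|$, this function is
$$-e^{-\lambda_k\tau}|x_k|-\tfrac12\int_0^\tau e^{-2\lambda_ks}\,ds,$$
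which is not differentiable.

(b) The strong Feller property is equivalent to all $g_k$ being nonzero and the operators
$$\Gamma(\tau)e_k=\Big(g_k^2\int_0^\tau e^{2\lambda_ks}ds\Big)^{-1/2}e_k$$
being bounded [DPZ, Ch. 9]. Taking $a=\tau^{-1}\mathbf 1_{[\tau,2\tau]}$ gives
$$N_{2\tau}(h)\le\tau^{-1/2}|S_\tau h|_G\le|\Gamma(\tau)h|.$$
So (S) holds.

Conversely, take $\psi=0$. Then $P_\tau\phi$ is Lipschitz for every $\phi\in C_b(H)$. By the uniform boundedness principle, the transition kernels are Lipschitz in total variation. Hence $P_\tau$ is strong Feller. ∎

In this setting $M_0=1$ and $N_\tau(e_k)=|\Gamma(\tau)e_k|$. Take $\psi=0$ and $x=0$, and let $\phi$ approximate $\mathbf 1_{\{x_k>0\}}$. Then (6) becomes an equality in the limit. **So the constant $1/\sqrt{2\pi}$ is sharp.**

### 8.2. The problem of Addona, Bandini and Masiero

We use the setting of [ABM], with $A$ self-adjoint and $S$ strongly continuous on $E$. Precisely, assume the following.

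* $A$ is self-adjoint and strictly negative on $H$, and $S$ is a $C_0$ contraction semigroup on $E$.
* $G=(-A)^{-\alpha}$ with $0\le\alpha\le1/2$, and $Z$ is continuous in $E$.
* $F:E\to E$ is dissipative for the norms of $E$ and $H$, and has a Fréchet derivative of polynomial growth.
* $K=H$, $B=I$, and $D((-A)^\beta)\subset E$ continuously for some $0\le\beta<1/2$.

The last condition is the one under which [ABM] solve the state equation in $E$ for square-integrable controls.

**Corollary 7.** *Let $\ell$ be as in Theorem 2 with $m=2$. For every $\phi\in C_b(E)$, the HJB equation has exactly one solution, and all conclusions of Theorem 2 hold. Moreover,*
$$|Dv(t,x)|_H\le\frac{\operatorname{osc}\phi}{\sqrt{2\pi}}\,(T-t)^{-1/2-\alpha}+CL\,(T-t)^{1-\beta}.$$

*Proof.* The operator $S_tG$ is Hilbert–Schmidt, so $S_t=S_{t/2}G(-A)^\alpha S_{t/2}$ is compact on $H$. Since $S_t$ maps $H$ boundedly into $E$, it is also compact on $E$. The rest of (A1) is immediate, with $M_0=1$.

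Take $V(x,y)=\int_0^1DF(y+s(x-y))\,ds$. This operator is dissipative for both norms. Yosida approximation of $A$ shows that every linearized flow is a contraction on $E$. For $\eta_s=U(s,0)h$, the energy identity gives
$$|\eta_\tau|_H^2+2\int_0^\tau|(-A)^{1/2}\eta_s|_H^2\,ds\le|h|_H^2.$$
Interpolation and the choice $a=1/\tau$ yield $N_\tau(h)\le\tau^{-1/2-\alpha}|h|_H$.

There is also an $s\le\tau$ with $|(-A)^{1/2}\eta_s|_H\le\tau^{-1/2}|h|_H$. By contractivity and interpolation,
$$|\eta_\tau|\le|\eta_s|\le C\tau^{-\beta}|h|_H.$$
Together with $\|S_\sigma\|_{L(H,E)}\le C\sigma^{-\beta}$, this proves (A3) and (A4) with $E_0=E$ and $\theta=\theta_0=\beta$. Apply Theorems 1 and 2. ∎

### 8.3. Reaction–diffusion equations in dimensions $d\le3$

For $E=C(\overline{\mathcal O})$ and the Laplacian, the condition $\beta<1/2$ forces $d=1$. The next result also covers $d=2,3$.

Let $\mathcal O\subset\mathbb R^d$ be bounded and smooth. Take $E=C(\overline{\mathcal O})$, $H=K=L^2(\mathcal O)$, $B=I$, and $A=\Delta-1$ with Neumann conditions. Let $F(x)=f\circ x$, where $f$ is a polynomial with $f'\le c$, as in the Allen–Cahn equation. Let $G=(-A)^{-\alpha}$, with $\alpha\ge0$ such that $Z$ is continuous in $E$.

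**Corollary 8.** *Assumptions (A1)–(A4) hold with $\theta=d/4$, $E_0=L^2(\mathcal O)$ and $\theta_0=0$. If $\alpha\le1/2$, then (S) holds, with $N_\tau(h)\le C\tau^{-1/2-\alpha}|h|_{L^2}$.*

Thus Hamiltonians of arbitrary growth are allowed. Bounded Lipschitz data on $L^2$ are allowed for every such $\alpha$, and all data in $C_b(L^2)$ are allowed for $\alpha\le1/2$.

*Proof.* Assumption (A1) is checked as above. The operator $V(x,y)$ is multiplication by a function bounded above by $c$. By the comparison principle, pointwise on $\mathcal O$,
$$|(U(t,s)h)(\xi)|\le e^{c(t-s)}\big(S_{t-s}|h(\cdot)|\big)(\xi).$$
Since $\|S_t\|_{L(L^2,E)}\le Ct^{-d/4}$, this gives (A2)–(A4). The energy estimate above holds up to a constant and gives (S). ∎

**For $d=2,3$, one cannot allow all data in $C_b(E)$.** Take $F=0$, $\psi=-|p|^2/2$ and $\phi(x)=\arctan x(\xi_0)$ with $\xi_0\in\mathcal O$. By Lemma 3, any solution with $E_0=E$ satisfies $v\le J(u)$ for all bounded $u$, where $\ell=|u|^2/2$.

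The kernel $k_r$ of $S_r$ satisfies $\int_0^\tau|k_r(\xi_0,\cdot)|_{L^2}^2\,dr=\infty$. So bounded deterministic controls of arbitrarily small energy can shift $X_T(\xi_0)$ by an arbitrarily large negative amount. Hence $v(t,x)\le-\pi/2$ for all $t<T$, contradicting the terminal condition. This also shows that (4) cannot be omitted.

### 8.4. Boundary control

Let $E=H$, and let $A$ be self-adjoint and strictly negative, with compact resolvent. Let $F:H\to H$ be Lipschitz, and let $G=(-A)^{-\alpha}$ with $\alpha\ge0$ and $Z$ continuous. Put
$$B_t=(-A)^\theta S_tB',\qquad B'\in L(K,H),\quad 0\le\theta<1.$$
For $0\le\nu\le\theta$, put $|h|_0=|(-A)^{-\nu}h|$.

**Corollary 9.** *Assumptions (A1)–(A4) hold with $\theta_0=\theta-\nu$. Condition (S) holds if $\alpha\le1$, and for every $\alpha$ if $F=0$.*

*Proof.* Assumption (A1) is immediate. For $x\ne y$, take
$$V(x,y)h=\frac{\langle h,x-y\rangle}{|x-y|^2}\,(F(x)-F(y)),$$
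and put $V(x,x)=0$. Then $\|V\|\le\operatorname{Lip}F$, which gives (A2). By (8),
$$|U(t,s)h-S_{t-s}h|\le C\int_0^T|S_rh|\,dr.$$
The right side is at most $C|h|_0$. For $h=B_\sigma u$, it is at most $C|u|$. This proves (A3) and (A4).

For (S), take $a$ constant on $[\tau/2,\tau]$ and zero elsewhere. On that interval, $|S_sh|_G\le C\tau^{-\alpha}|h|$. This suffices when $F=0$. If $\alpha\le1$, maximal $L^2$ regularity bounds the remaining term:
$$\int_0^\tau|A(U(s,0)h-S_sh)|^2ds\le\int_0^\tau|V_sU(s,0)h|^2ds\le C\tau|h|^2.\qquad∎$$

Dirichlet boundary control of the heat equation on a smooth bounded domain has this form, with $K=L^2(\partial\mathcal O)$ and any $\theta\in(3/4,1)$ [FGS, App. C]. For bounded control sets, one can take $\nu=0$. For quadratic control costs, one can take any $\nu\in(1/4,3/4]$, with $\theta$ close to $3/4$.

In both cases Theorem 2 gives a $C^1$ value function, and an optimal boundary feedback whenever the minimizer $\gamma$ is continuous. The running cost may depend on the whole state and need not be convex or differentiable.
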